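\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Stock Size Problems and Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a stock size problem, deliveries and withdrawals that add up to zero must be
ordered so that the stock fits in the smallest possible store. We determine
which of the three standard versions admit a polynomial-time approximation
scheme. The original problem of Kellerer, Kotov, Rendl, and Woeginger (1998)
does, and so does the alternating problem of Newman, R\"oglin, and Seif (2018).
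This replaces the ratios $3/2$ and $1.79$ with $1+\eps$. The gasoline problem, in
which the order of the withdrawals is fixed, does not unless
$\mathrm{P}=\mathrm{NP}$: it is NP-hard to approximate within any ratio below
$10/9$. The analysis starts from the representation of a zero-mean payoff as a
difference of two equally distributed ones.
\end{abstract}

Since Steinitz (1913), it has been known that small numbers with total zero can
be ordered so that all their partial sums are small. The \emph{stock size
problem} of Kellerer, Kotov, Rendl, and Woeginger (1998) asks for the best such
order. Positive numbers are deliveries to a store and negative ones are
withdrawals. The stock may never be negative, and the store should be as small as
possible. Given $x_1,\dots,x_n$ with total zero, one thus looks for a permutation
$\sigma$ that solves
\begin{equation}\label{eq:stock}
\min_{\sigma}\ \underbrace{\max_{k}\sum_{i\le k}x_{\sigma(i)}}_{\text{size of the store}}
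\qquad\text{subject to}\qquad
\underbrace{\sum_{i\le k}x_{\sigma(i)}\ge 0\ \text{ for all }k}_{\text{no shortage}}
\end{equation}
The problem is strongly NP-hard. Kellerer et al.\ (1998) give a polynomial-time
algorithm whose store is at most $3/2$ times the optimal one.

Newman, R\"oglin, and Seif (2018) study two variants. In the \emph{alternating}
problem, deliveries and withdrawals must take turns. In the \emph{gasoline}
problem, named after a puzzle of Lov\'asz (1979), they take turns and the order
of the withdrawals is given. For these variants they obtain the ratios $1.79$ and
$2$. They leave open, for each of the three problems, whether a polynomial-time
approximation scheme exists. We are not aware of any later improvement of the
three ratios, or of any proof that some ratio above one is NP-hard to achieve.
This paper answers the question in all three cases.

Our point of departure comes from the theory of risk. To characterize risk
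aversion through insurance choices, Maccheroni, Marinacci, Wang, and Wu (2023)
show that a payoff with mean zero is distributed as a difference $h-h'$ of two
equally distributed payoffs. On a finite space they take for $h$ the cumulative
sums of the payoff, which they keep bounded by always stepping back towards zero.
On a general space they split the payoff into zero-mean pieces and represent each
piece separately. They do not ask how small the range of $h$ can be. As
Proposition \ref{prop:equi} shows, that is exactly problem (\ref{eq:stock}). The
advantage of their formulation is that it mentions no global order: pieces can be
treated one at a time, each at its own level. Their rule of stepping back towards
zero then lets us assemble pieces whose totals are only \emph{close} to zero,
with an error that does not grow with the number of pieces.

Theorem \ref{th:stock} builds on this to give an efficient approximation scheme
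for the stock size problem. The main new step, Lemma \ref{lm:record}, cuts an
optimal order into nearly closed pieces that pass through each short interval in
at most two monotone streams. Such pieces may be very long, but they have a
description of bounded size. Theorem \ref{th:alt} extends the scheme to the
alternating problem.

The gasoline problem behaves differently, because its pieces cannot be moved.
Theorem \ref{th:gas} shows that no ratio below $10/9$ can be achieved in
polynomial time unless $\mathrm{P}=\mathrm{NP}$. The proof rests on another fact
from the theory of risk, familiar from Rothschild and Stiglitz (1970): averaging
a payoff over the cells of a partition lowers its variance unless the payoff is
already constant on them.

Several other ingredients are borrowed. The ordering rule is the one-dimensional
case of the Steinitz lemma, and Kwapie\'n (1984) is an earlier source for writing
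bounded zero-mean functions as differences of equally distributed ones. Batches
of items with a small net total appear in Kellerer et al.\ (1998) and Newman et
al.\ (2018). Splitting a walk into a short walk and simple cycles is standard in
proofs of the theorem of Parikh (1966). Programs that count patterns of rounded
items go back at least to Fernandez de la Vega and Lueker (1981). We use them in
the mixed-integer form of Jansen (2010), and round a vertex in the spirit of
Lenstra, Shmoys, and Tardos (1990).

\section{Preliminaries}

\subsection{Sequences}

An \emph{item} is a rational number that carries an index, so that distinct items
may have the same value. Let $B=(b_1,\dots,b_k)$ be a sequence of items. When $B$
is \emph{started at} $z_0\in\mathbb{R}$, its \emph{positions} are
\[
z_j=z_0+b_1+\dots+b_j\qquad j=0,\dots,k
\]
and it \emph{stays in} a set when all its positions belong to that set.

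\begin{definition}
The \emph{drift} of $B$ is $d(B)=z_k-z_0$. Its \emph{width} is
$\max_j z_j-\min_j z_j$.
\end{definition}

Neither depends on $z_0$. When the drift is zero, rotating $B$ cyclically does
not change its width, and the width bounds the absolute value of any sum of
cyclically consecutive items. A rotation that begins at a lowest position has
nonnegative partial sums, the largest of which is the width. So we may drop the
constraint in (\ref{eq:stock}) and minimize width.

\subsection{Three problems}

\begin{definition}
\begin{enumerate}
\item[(i)] In the \emph{stock size problem}, items $x_1,\dots,x_n$ with total
zero are given, and one seeks an ordering of least width.
\item[(ii)] In the \emph{alternating problem}, positive $x_1,\dots,x_n$ and
$y_1,\dots,y_n$ with equal totals are given, and one seeks permutations $\sigma$
and $\sigma'$ that minimize the width of
\[
\left(x_{\sigma(1)},-y_{\sigma'(1)},\dots,x_{\sigma(n)},-y_{\sigma'(n)}\right)
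\]
\item[(iii)] The \emph{gasoline problem} is (ii) with $\sigma'$ required to be
the identity.
\end{enumerate}
\end{definition}

In (ii) and (iii), a lowest position always follows a withdrawal or is the
initial one, so the rotation that removes shortages preserves alternation. In
(iii), $y_k$ is the fuel needed for the $k$-th leg of a circular route, the $x_i$
are amounts of fuel to be placed at the stations, and the width is the size of
the tank.

We write $\OPT$ for the least width and $\mu$ for the largest absolute value of
an item. Clearly $\OPT\ge\mu$. An \emph{approximation scheme} returns, for each
$\eps>0$, a solution of width at most $(1+\eps)\OPT$ in polynomial time. It is
\emph{efficient} when its running time is a function of $\eps$ times a polynomial
in the input length that does not depend on $\eps$.

\section{Free orders}

\subsection{Cumulative sums and gluing}

The first lemma is the ordering rule used by Maccheroni et al.\ (2023).

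\begin{lemma}\label{lm:order}
Numbers in $[-a,a]$ with total zero can be ordered, in polynomial time, into a
sequence that stays in $[-a,a]$ when started at $0$.
\end{lemma}

Indeed, the unused numbers always add up to minus the current position. So we can
append a nonpositive number when the position is nonnegative, and a positive one
otherwise. In particular, $\mu\le\OPT\le2\mu$ in the stock size problem.

Applied to the drifts of whole sequences, the rule gives the gluing principle on
which our scheme is based.

\begin{lemma}\label{lm:glue}
Suppose that items with total zero are partitioned into sequences, each with
width at most $R$ and drift in $[-a,a]$. Then an ordering of all the items with
width at most $R+4a$ can be found in polynomial time.
\end{lemma}

To see why, take one sequence $B$ and a lowest position $z_j$ of it, and rotate
$B$ to $(b_{j+1},\dots,b_k,b_1,\dots,b_j)$. Started at $0$, the rotated sequence
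has positions $z_i-z_j$ for $i\ge j$, followed by $d(B)+z_i-z_j$ for $i\le j$. It
therefore stays in $[-a,R+a]$. The drifts add up to zero, so by Lemma
\ref{lm:order} we can concatenate the rotated sequences in such a way that each
begins in $[-a,a]$. The result stays in $[-2a,R+2a]$.

The case $a=0$ identifies our problem with the optimal form of the representation
of Maccheroni et al.\ (2023). Regard the items as a payoff $f(i)=x_i$ on $n$
equally likely states.

\begin{proposition}\label{prop:equi}
In the stock size problem,
\[
\OPT=\min\left\{\max h-\min h:\ f=h-h'\text{ with }h\text{ and }h'\text{ equally distributed}\right\}
\]
\end{proposition}

For instance, two deliveries of size $3$ and three withdrawals of size $2$ fit in
a store of size $4$:
\[
\begin{array}{c|ccccc}
f&3&-2&3&-2&-2\\\hline
h&3&1&4&2&0\\\hline
h'&0&3&1&4&2
\end{array}
\]
More generally, take $k$ deliveries of size $k+1$ and $k+1$ withdrawals of size
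$k$. No proper nonempty subcollection has total zero. Every ordering thus visits
$2k+1$ distinct integers, and has width at least $2k$. For large $k$, all items
have almost the same absolute value and yet the store must be almost twice as
large as any of them. Rounding the items would hide the reason: one withdrawal is
paid for by $k$ tiny surpluses. The example also shows that a partition into
sequences with small drift may have to contain a long sequence. An approximation
scheme must keep track of this slow accumulation.

\subsection{The stock size problem}

\begin{theorem}\label{th:stock}
The stock size problem has an efficient approximation scheme. More precisely, for
each $\eps>0$ the scheme returns an ordering of width at most $\OPT+\eps\mu$.
\end{theorem}

Because the problem is strongly NP-hard, the running time cannot also be
polynomial in $1/\eps$ unless $\mathrm{P}=\mathrm{NP}$.

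For the rest of this subsection, normalize $\mu=1$, let $1/\eps$ be an integer
at least $2$, and fix $C\in[1,2]$. We write
\[
I_t=[-t\eps,\,C+t\eps]
\]

\begin{definition}
A position $z_j$ of a sequence is an \emph{upper record} when none of
$z_0,\dots,z_{j-1}$ lies in $[z_j,z_j+\eps]$. It is a \emph{lower record} when
none of them lies in $[z_j-\eps,z_j]$.
\end{definition}

Within an interval shorter than $\eps$, upper records increase with time and
lower records decrease. The theorem depends on the fact that, at a small cost,
positions can be assumed to be records.

\begin{lemma}\label{lm:record}
If $\OPT\le C$, the items can be partitioned into nonempty sequences each of
which, from a suitable starting point:
\begin{enumerate}
\item[(i)] stays in $I_1$ and has drift in $[-2\eps,2\eps]$;
\item[(ii)] has only upper or lower records as positions, except possibly for the
last position.
\end{enumerate}
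\end{lemma}

The sequences are obtained by erasing nearly closed stretches of an optimal
ordering. Each erasure displaces what follows, and if this is done naively the
displacements accumulate. We avoid this by deciding what to erase according to
the \emph{original} position rather than the displaced one.

Records can only creep in a fixed direction, and there is only so much room to
creep. This is what yields a bounded description. To state it, set
\begin{equation}\label{eq:par}
K=\frac{8}{\eps}\qquad
\eta=\frac{\eps}{3K^2}\qquad
M=\frac{8K}{\eta}\qquad
\delta=\frac{\eps}{M}\qquad
L=\frac{8K^2}{\eta}+\frac{16K^3}{\delta}
\end{equation}
All these quantities depend on $\eps$ alone.

\begin{definition}
A \emph{loop} is a sequence of at most $K$ items with nonzero drift in
$[-\delta,\delta]$. A \emph{run} is a concatenation of one or more loops whose
drifts have the same sign and add up to a number in $[-\eps,\eps]$.
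\end{definition}

In the example above, with $k$ large, a delivery followed by a withdrawal is a
loop, and a run is a stretch of the slow accumulation.

\begin{proposition}\label{prop:structure}
If $\OPT\le C$, the items can be partitioned into sequences each of which:
\begin{enumerate}
\item[(i)] stays in $I_2$ from a suitable starting point and has drift in
$[-3\eps,3\eps]$;
\item[(ii)] is a concatenation, in some order, of between $1$ and $L$ single items
and at most $M$ runs.
\end{enumerate}
\end{proposition}

The single items are few, so they can be rounded. A run matters only through its
drift and the level at which it occurs. Loops that fit at the same level are
therefore interchangeable, and it is enough to control their \emph{total} drift,
computed from the exact items. This takes one linear inequality for each level
and sign.

\subsection{The alternating problem}

\begin{theorem}\label{th:alt}
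The alternating problem has an efficient approximation scheme. More precisely,
for each $\eps>0$ the scheme returns a solution of width at most $\OPT+\eps\mu$.
\end{theorem}

No new structure is needed. When a large constant is added to every delivery and
every withdrawal, all good orderings alternate, and their widths increase by that
constant. The constant is of order $\mu$, so the additive guarantee of Theorem
\ref{th:stock} carries over.

\section{Fixed orders}

Lemma \ref{lm:glue} rotates and reorders sequences, which is impossible once the
order of the withdrawals is fixed. The next result shows that this is more than a
limitation of our method.

\begin{theorem}\label{th:gas}
For each $\alpha<10/9$, it is NP-hard to approximate the gasoline problem within
ratio $\alpha$, even when the data are integers bounded by a polynomial in $n$.
\end{theorem}

Small differences between items are invisible at any single station. But a fixed
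order can demand, over a long segment of the route, a prescribed \emph{average}
of these differences. Suppose the averages demanded by the segments have the same
distribution as the differences supplied by the items. Then the items cannot be
mixed to any large extent, for mixing would lower the variance. Each segment must
receive almost exactly the items intended for it. An approximate solution is thus
forced to solve an exact combinatorial problem.

\section{Conclusion}

Table \ref{tab} collects the results. Among the three problems, an approximation
scheme exists exactly when both deliveries and withdrawals may be reordered,
provided $\mathrm{P}\ne\mathrm{NP}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Problem & Earlier ratio & This paper\\\hline
Stock size & $3/2$ (Kellerer et al., 1998) & $1+\eps$\\
Alternating & $1.79$ (Newman et al., 2018) & $1+\eps$\\
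Gasoline & $2$ (Newman et al., 2018) & NP-hard below $10/9$
\end{tabular}
\caption{Approximability of the three problems}\label{tab}
\end{table}

Some questions remain. The constants in our scheme are far too large for
practical use. The best possible ratio for the gasoline problem is only located
between $10/9$ and $2$. Finally, both the monotonicity of records and the gluing
at a lowest position use the order of the real line, so our method does not cover
stores that hold several goods.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}

\section{Outlines of the proofs of Theorems \ref{th:stock} and \ref{th:gas}}

\noindent\textbf{Outline for Theorem \ref{th:stock}.} A sequence of records
splits into boundedly many windows, in each of which the positions cluster around
at most $K$ points. A window is then a walk on at most $K$ vertices, and it
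decomposes into a short walk and short cycles. We keep just enough cycles to
reproduce the drift of the window. This gives Proposition \ref{prop:structure}.
A linear system with boundedly many integer variables searches for a partition of
this form. We round its solution, fill the runs greedily, and glue.

\bigskip

\noindent\textbf{Outline for Theorem \ref{th:gas}.} We reduce from one-in-three
satisfiability. Each variable is a stretch of the route that can be served in two
ways, and the choice cannot change along the stretch. Each clause supplies items
with its own small offset: enough for one occurrence served in the first way and
two served in the second. The variance argument sends almost all of these items
to the three occurrences in that clause.

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:equi}}

Given an optimal ordering started at $0$, let $h'(i)$ and $h(i)$ be the positions
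just before and just after item $i$. Then $f=h-h'$ and $\max h-\min h=\OPT$. The
two payoffs are equally distributed because the first and last positions agree.

Conversely, let $f=h-h'$ with $h$ and $h'$ equally distributed. There is a
permutation $\theta$ with $h'(\theta(i))=h(i)$ for all $i$, so that
$x_{\theta(i)}=h(\theta(i))-h(i)$. Each cycle of $\theta$ thus gives a sequence
with zero drift and width at most $\max h-\min h$. Apply Lemma \ref{lm:glue} with
$a=0$.\done

\subsection{Proof of Lemma \ref{lm:record}}

Number the items so that $(x_1,\dots,x_n)$, started at $0$, has positions
$p_0,\dots,p_n$ in $[0,C]$. Note that $p_n=0$. Let $J_t=[p_t-\eps,p_t+\eps]$, a
subset of $I_1$.

We read the items in order and maintain a \emph{current sequence}, started at $0$
and initially empty. After step $t$, its last position will lie in $J_t$. At step
$t\ge1$, let $z\in J_{t-1}$ be its last position and put $z'=z+x_t$. Then
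$z'\in J_t$. There are two cases.
\begin{itemize}
\item If no position of the current sequence lies in $J_t$, append $x_t$.
\item Otherwise, let $z''$ be its earliest position in $J_t$. Remove all the items
that come after $z''$ and output them, followed by $x_t$, as a sequence with
starting point $z''$.
\end{itemize}
In both cases the last position of the current sequence now lies in $J_t$. At
step $n$ the initial position $0$ lies in $J_n$, so the current sequence is
emptied. Hence the output sequences partition the items.

Every position of an output sequence lies in some $J_t$, and its first and last
positions lie in the same one. This proves (i). Its first position is trivially a
record. Any other position $z'$, except the last, was created at a step $t$ of
the first kind. So $J_t$ contains $z'$ and none of the positions that precede it.
Since $J_t$ has length $2\eps$, it contains $[z',z'+\eps]$ or $[z'-\eps,z']$.
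This proves (ii).\done

\subsection{Proof of Proposition \ref{prop:structure}}

It suffices to partition, in the required way, one sequence $(b_1,\dots,b_k)$
given by Lemma \ref{lm:record}. Its positions $z_0,\dots,z_k$ lie in
$I_1\subseteq[-1,3)$. We call $z_{j-1}$ the \emph{tail} and $z_j$ the \emph{head}
of $b_j$.

\medskip\noindent\emph{Step 1: windows.} Divide $[-1,3)$ into half-open
\emph{cells} of length $\eps$, and each cell into half-open \emph{subcells} of
length $\eta$. Give each index $j<k$ a \emph{label} consisting of the cell of
$z_j$ and the word `upper' if $z_j$ is an upper record, `lower' otherwise. There
are $K$ labels. Positions with the same label form a monotone sequence.

Call $j<k$ \emph{new} if no smaller index has the same label and the same subcell.
The index $0$ is new, and there are at most $8/\eta$ new indices. Cutting before
each of them splits $\{0,\dots,k-1\}$ into at most $8/\eta$ \emph{windows}.

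Within a window, positions with the same label lie in the same subcell. Indeed,
let $i<j$ be consecutive occurrences of a label in the window. Since $j$ is not
new, some $i'\le i$ has the same label and subcell as $j$. By monotonicity, $z_i$
lies between $z_{i'}$ and $z_j$.

\medskip\noindent\emph{Step 2: a short walk and short cycles.} Fix a window
$\{u,\dots,v\}$. Its \emph{inner items} are $b_{u+1},\dots,b_v$, and its
\emph{exit item} is $b_{v+1}$. View $b_j$, for $u<j\le v$, as an arc from the
label of $j-1$ to the label of $j$. The inner items then form a walk on the
labels. Cut this walk at the first visit to each label, into at most $K$ parts.
From each part, remove simple cycles until a simple path with the same endpoints
remains. The paths join up to a walk $W$ with fewer than $K^2$ items, which goes
from the label of $u$ to that of $v$ and visits every label of the window. The
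other inner items form cycles with at most $K$ items each. We read each cycle as
a sequence beginning at an arbitrarily chosen label of it.

By Step 1, two positions of the window with the same label differ by less than
$\eta$. This has three consequences.
\begin{enumerate}
\item[(a)] Start a walk made of $t$ inner items within distance $\theta$ of a
position of the window that carries the first label of the walk. Then it is
always within $\theta+t\eta$ of a position of the window that carries its current
label. This follows by induction on $t$.
\item[(b)] Each cycle has drift in $[-K\eta,K\eta]$. For the drift is a sum of at
most $K$ differences between a head and a tail with the same label.
\item[(c)] The total drift of the cycles, $D=z_v-z_u-d(W)$, satisfies
$|D|\le K^2\eta$. For it is a sum of at most $K^2$ differences between positions
with the same label.
\end{enumerate}

\noindent\emph{Step 3: selection of cycles.} We treat the windows in order and
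carry an error $e$ with $|e|\le K\eta$, initially $e=0$. In each window we select
some cycles, with total drift $\Delta$, and replace $e$ by $e+\Delta-D$.

If $D=0$, select nothing. If $D>0$, the cycles with positive drift have total
drift at least $D$. Take them one at a time until their total first reaches or
exceeds $D$. Select all those taken if $e<0$, and all but the last if $e\ge0$. By
(b), $|\Delta-D|\le K\eta$, and $\Delta-D$ is nonnegative in the first case and
negative in the second. As in Lemma \ref{lm:order}, the new error is again at
most $K\eta$ in absolute value. The case $D<0$ is symmetric. In all cases, the
drifts of the selected cycles are nonzero and have the same sign, and
\begin{equation}\label{eq:Delta}
|\Delta|\le(K^2+K)\eta\le\eps
\end{equation}

Each unselected cycle becomes a sequence of the partition, made of at most $K$
single items. Started at the tail of its first item, it stays in $I_2$ by (a).
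Its drift is in $[-\eps,\eps]$ by (b).

\medskip\noindent\emph{Step 4: the remaining sequence.} In each window, insert
every selected cycle into $W$ at the first visit of $W$ to the label at which the
cycle begins. At each insertion point, put first the cycles whose drift exceeds
$\delta$ in absolute value, and then the others. Append the exit item. Let $B'$
be the concatenation of these sequences over all windows, started at $z_0$.

By induction, $B'$ enters the window $\{u,\dots,v\}$ at $z_u+e$ and leaves it at
$z_{v+1}+e+\Delta-D$. Hence its last position is within $K\eta$ of $z_k$, and
$|d(B')|\le3\eps$. Inside a window, the distance of a position of $B'$ from the
nearest $z_j$ is at most
\[
\underbrace{K\eta}_{\text{error }e}
+\underbrace{K^2\eta}_{\text{(a) for }W}
+\underbrace{(K^2+K)\eta}_{\text{completed cycles}}
+\underbrace{K\eta}_{\text{(a) for the current cycle}}
\le3K^2\eta=\eps
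\]
So $B'$ stays in $I_2$.

At each insertion point, the cycles with drift in $[-\delta,\delta]$, if there are
any, form a run by (\ref{eq:Delta}). There are at most $K$ insertion points per
window, hence at most $8K/\eta=M$ runs. We count all other items as single. In
each window, $W$ and the exit item contribute at least one and at most $K^2$ of
them. By (\ref{eq:Delta}), at most $2K^2\eta/\delta$ selected cycles have drift
outside $[-\delta,\delta]$, and each has at most $K$ items. The total is at most
$(8/\eta)(K^2+2K^3\eta/\delta)=L$.\done

\subsection{A mixed-integer system}

We keep the normalization $\mu=1$ and the parameters (\ref{eq:par}). Put
$\rho=\eps/L$, let $V$ be the set of multiples of $\rho$ in $[-1,1]$, and round
each item to $\hat x_i=\rho\lfloor x_i/\rho\rfloor\in V$. Note that
\begin{equation}\label{eq:rho}
L\rho=M\delta=\eps\qquad\text{and}\qquad16K^3\rho\le\delta\le\eps
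\end{equation}

A \emph{depot} is a pair $q=(c,s)$, where the \emph{site} $c$ is a multiple of
$\eps$ in $[-1,3]$ and $s\in\{-1,1\}$. There are $P=K+2$ depots. A \emph{request}
is a pair $(q,u)$, where $q=(c,s)$ is a depot and the \emph{amount} $u$ is a
multiple of $\delta$ in $[0,\eps]$. In a sequence, a request counts as a step of
size $su$.

\begin{definition}
\begin{enumerate}
\item[(i)] A \emph{loop pattern} at the depot $(c,s)$ is a sequence of between $1$
and $K$ elements of $V$ that has drift in $[-2\delta,2\delta]$ and stays in $I_5$
when started at $c$.
\item[(ii)] A \emph{main pattern} consists of a starting point in
$\eps\mathbb{Z}$ and a sequence of between $1$ and $L$ elements of $V$ and at most
$M$ requests. It must stay in $I_5$ and have drift in $[-5\eps,5\eps]$, and each
request must begin within $4\eps$ of the site of its depot.
\end{enumerate}
\end{definition}

A \emph{destination} is a depot or the symbol $0$. Let $\Pi_0$ be the set of main
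patterns and $\Pi_q$ the set of loop patterns at the depot $q$; we regard these
sets as disjoint. Their sizes are bounded in terms of $\eps$. Let $a(\pi,v)$ be
the number of occurrences of $v\in V$ in the pattern $\pi$. For $\pi\in\Pi_0$,
let $r(\pi,q)$ be the total amount that $\pi$ requests from $q$.

The system $S(C)$ has a nonnegative integer variable $\nu_\pi$ for each pattern,
and a nonnegative real variable $t_{iq}$ for each item $i$ and destination $q$.
Its constraints are
\begin{align}
\sum_q t_{iq}&=1&&\text{for all items }i\label{eq:S1}\\
\sum_{i:\,\hat x_i=v}t_{iq}&=\sum_{\pi\in\Pi_q}a(\pi,v)\,\nu_\pi
&&\text{for all }v\in V\text{ and destinations }q\label{eq:S2}\\
s\sum_i x_it_{iq}&\ge\sum_{\pi\in\Pi_0}r(\pi,q)\,\nu_\pi
&&\text{for all depots }q=(c,s)\label{eq:S3}
\end{align}
Constraint (\ref{eq:S3}) involves the exact items, not the rounded ones.

\begin{lemma}\label{lm:feasible}
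If $\OPT\le C$, then $S(C)$ has a solution.
\end{lemma}

\noindent\textbf{Proof.} Take the partition of Proposition \ref{prop:structure}.
Consider a run that begins at position $z$ and has drift $d$. Assign its items to
the depot $q=(c,s)$, where $c=\eps\lfloor z/\eps\rfloor$ and $s$ is the sign of
$d$. Each loop of the run begins within $2\eps$ of $c$, so it stays in $I_4$ when
started at $c$. Rounding its items moves its positions by at most
$K\rho\le\delta$, and so gives a loop pattern at $q$.

Assign all single items to the destination $0$. In each sequence of the partition,
round the single items, replace each run by the request
$(q,\delta\lfloor|d|/\delta\rfloor)$, and round the starting point down to a
multiple of $\eps$. The drift changes by at most $L\rho+M\delta=2\eps$, and the
positions between consecutive entries by at most $3\eps$. We thus obtain a main
pattern.

Let $t_{iq}$ indicate the assignment and let $\nu_\pi$ count the patterns
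obtained. Then (\ref{eq:S1}) and (\ref{eq:S2}) hold. So does (\ref{eq:S3}), whose
left-hand side is the sum of $|d|$ over the runs assigned to $q$.\done

\begin{lemma}\label{lm:round}
From a solution of $S(C)$, an ordering of width at most $C+66\eps$ can be found
in time polynomial in the size of the system.
\end{lemma}

\noindent\textbf{Proof.} \emph{Step 1: an integral assignment.} Fix the
$\nu_\pi$. The feasible $t$ form a nonempty polytope, and we compute a vertex of
it. Form a bipartite graph that joins item $i$ to the pair $(\hat x_i,q)$ whenever
$0<t_{iq}<1$, and discard isolated nodes. The right-hand sides of (\ref{eq:S1})
and (\ref{eq:S2}) are integers, so every node has degree at least two.

The edge weightings that add up to zero at every node form a linear space of
dimension
\[
\kappa=\#\text{edges}-\#\text{nodes}+\#\text{components}
\]
If $\kappa>P$, some nonzero weighting in this space also leaves the $P$ left-hand
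sides of (\ref{eq:S3}) unchanged. A small multiple of it can be added to and
subtracted from $t$, which is impossible at a vertex. So $\kappa\le P$.

Each component contains a cycle, so there are at most $P$ components. Each
involves a single rounded value, hence at most $P+1$ pairs. If the graph contains
$n'$ items, it has at least $2n'$ edges, and so $P\ge\kappa\ge n'-P(P+1)$. Thus
$n'\le P(P+2)\le16K^3$.

For each $v$, the items of the graph with rounded value $v$ put an integer total
on each destination. We can therefore reassign them integrally, preserving
(\ref{eq:S1}) and (\ref{eq:S2}). By (\ref{eq:S2}), this does not change
$\sum_i\hat x_it_{iq}$. Hence each left-hand side of (\ref{eq:S3}) changes by at
most $n'\rho\le\delta$.

\medskip\noindent\emph{Step 2: serving the requests.} Make $\nu_\pi$ copies of
each pattern $\pi$. There are at most $n$ copies in all. By (\ref{eq:S2}), we can
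replace each entry from $V$ by an item that has this rounded value and the
destination of the pattern, using every item once.

Fix a depot $q=(c,s)$. Each of its filled patterns $B$ has $|d(B)|\le3\delta$ and
stays in $I_6$ when started at $c$. By Step 1, the sum of the numbers $s\,d(B)$ is
at least the total amount requested from $q$, minus $\delta$. This remains true if
we keep only those $B$ with $s\,d(B)>0$. Put these in a list and serve the
requests to $q$ one at a time. For a request of amount $u$, take sequences from
the list until it is empty or the next one would raise the total of $s\,d(B)$
above $u$.

No request receives more than its amount. If the list is never emptied, each
request falls short by less than $3\delta$. If it is emptied, the shortfalls add
up to at most $\delta$. Either way, each shortfall is at most $3\delta$.

\medskip\noindent\emph{Step 3: gluing.} In each filled main pattern, replace every
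request by the concatenation of the sequences it received, and keep the starting
point. The positions between consecutive entries differ from those of the pattern
by at most $L\rho+3M\delta=4\eps$. So they lie in $I_9$, and the drift is in
$[-9\eps,9\eps]$. A sequence that serves a request to $(c,s)$ begins within
$4\eps+\eps$ of the point where the request begins in the pattern, hence within
$9\eps$ of $c$. It therefore stays in $I_{15}$.

Treat each filled loop pattern that was not used as a sequence on its own. The
items are now partitioned into sequences with width at most $C+30\eps$ and drift
in $[-9\eps,9\eps]$. Lemma \ref{lm:glue} gives an ordering of width at most
$C+66\eps$.\done

\subsection{Proof of Theorem \ref{th:stock}}

We use the following result of Lenstra (1983) and Kannan (1987), in the form
applied by Jansen (2010). Given a system of rational linear constraints in which
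only $p$ variables are required to be integers, one can find a solution, or
decide that there is none, in time $F(p)\,\ell^{O(1)}$. Here $\ell$ is the length
of the system and $F$ is a computable function.

If $\mu=0$ there is nothing to prove, so normalize $\mu=1$. Solve $S(C)$ for each
multiple $C$ of $\eps$ in $[1,2]$, and take the least $C$ for which there is a
solution. Since $1\le\OPT\le2$, Lemma \ref{lm:feasible} shows that this $C$ exists
and that $C\le\OPT+\eps$. Lemma \ref{lm:round} gives an ordering of width at most
$\OPT+67\eps$. The number of integer variables is bounded in terms of $\eps$, so
the running time has the required form. It remains to run the procedure with
$\eps$ at most $1/67$ of the desired error.\done

\subsection{Proof of Theorem \ref{th:alt}}

We may assume $\eps\le1$. Order the differences $x_i-y_i$ by Lemma
\ref{lm:order}. The corresponding alternating sequence stays in $[-\mu,2\mu]$, so
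$\OPT\le3\mu$.

Let $H=4\mu$ and consider the stock size problem with items $x_i+H$ and
$-(y_i+H)$. An alternating sequence that begins with a delivery has a highest
position with odd index and a lowest position with even index. Adding $H$ to all
deliveries and withdrawals raises the odd positions by $H$ and fixes the even
ones. It therefore increases the width by exactly $H$.

The new items are at most $5\mu$ in absolute value. By Theorem \ref{th:stock},
applied with $\eps/5$, we can order them with width at most
$\OPT+H+\eps\mu\le2H$. Two cyclically consecutive items of the same sign would
have a sum above $2H$ in absolute value. So the signs alternate. Rotate the
ordering to begin with a delivery and remove $H$. The result has width at most
$\OPT+\eps\mu$.\done

\subsection{Proof of Theorem \ref{th:gas}}

It helps to describe instances by their distance from a number $C$. Take a cycle
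with vertices $1,\dots,n$, in which edge $k$ joins $k$ to $k+1$ modulo $n$ and has
a \emph{weight} $w_k\in[0,C)$. Take also \emph{loads} $\xi_1,\dots,\xi_n\in[0,C)$
with the same total as the weights. They define the gasoline instance
\[
x_i=C-\xi_i\qquad y_k=C-w_k
\]
A solution $\sigma$ places the load $\xi_{\sigma(k)}$ at vertex $k$.

\begin{lemma}\label{lm:load}
\begin{enumerate}
\item[(i)] Suppose each edge can be given to one of its two ends so that the load
at every vertex equals the total weight it receives. Then the solution has width
at most $C$.
\item[(ii)] Suppose the solution has width at most $C+\tau$, and let $J$ be a
nonempty proper set of consecutive vertices. Then
\[
(\text{weight of edges inside }J)-\tau\ \le\ (\text{load on }J)\ \le\
(\text{weight of edges meeting }J)+\tau
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (i) Let $g_k\in\{0,w_k\}$ be the weight that edge $k$
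gives to vertex $k+1$, with $g_0=g_n$. Then $\xi_{\sigma(k)}=g_{k-1}+w_k-g_k$.
Started at $g_0$, the solution is at $C-w_k+g_k$ after the $k$-th delivery and at
$g_k$ after the $k$-th withdrawal. It thus stays in $[0,C]$.

(ii) The deliveries at $J$, minus the $|J|-1$ withdrawals between them, are a sum
of cyclically consecutive items. This sum equals $C$, plus the weight inside $J$,
minus the load on $J$, and it is at most $C+\tau$. Similarly, the $|J|+1$
withdrawals on the edges meeting $J$, minus the deliveries at $J$, total at most
$C+\tau$. This gives the second inequality.\done

The following problem is NP-complete (Schaefer, 1978; Garey and Johnson, 1979,
problem LO4). Given clauses $1,\dots,N$, each a set of three variables, decide
whether some truth assignment makes exactly one variable true in every clause. We
call such an assignment \emph{exact}, and assume that every variable occurs in
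some clause.

\medskip\noindent\emph{Construction.} Fix an integer $\lambda\ge3$ and set
\[
T=\lambda N\qquad m=30N^2T+4\qquad C=9T+1\qquad\tau=T-2N-1
\]
A \emph{domino} is a left vertex and a right vertex joined by an edge. For a
variable that occurs in $k$ clauses, let $r=2mk$ and form a path of dominoes
$0,1,\dots,r+1$. The dominoes $1,\dots,r$ and their vertices are called
\emph{inner}. Split them into $k$ \emph{segments} of $2m$ consecutive dominoes,
one for each clause that contains the variable. Write $j_i$ for the clause of the
segment that contains the inner domino $i$.

Let $a_i=3T$ for odd $i$ and $a_i=4T$ for even $i$. The weights are:
\begin{itemize}
\item $a_i$ on the edge from the right vertex of domino $i-1$ to the left vertex
of domino $i$, for $1\le i\le r+1$;
\item $a_i+j_i$ on the edge of the inner domino $i$;
\item $6T$ on the edges of the dominoes $0$ and $r+1$.
\end{itemize}
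Join the paths of all variables into a cycle by edges of weight $0$.

If every edge of a path is given to its end that is a left vertex, or every edge
to its end that is a right vertex, the dominoes receive the following totals. In
each case the other vertex of the domino receives $0$.
\[
\begin{array}{l|c|c|c|c}
&i=0&i\text{ inner and odd}&i\text{ inner and even}&i=r+1\\\hline
\text{left (true)}&6T&6T+j_i&8T+j_i&9T\\\hline
\text{right (false)}&9T&7T+j_i&7T+j_i&6T
\end{array}
\]
The loads are:
\begin{itemize}
\item for each clause $j$, $m$ copies of $6T+j$, $m$ copies of $8T+j$, and $4m$
copies of $7T+j$;
\item for each variable, one $6T$ and one $9T$;
\item for each domino, one $0$.
\end{itemize}
Each clause has three segments, so there are as many loads as vertices. Either
row of the table shows that loads and weights have the same total. All of them
are integers in $[0,C)$, and for fixed $\lambda$ the instance has polynomial size.

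\medskip\noindent\emph{An exact assignment gives width at most $C$.} Give away the
edges of each path according to the truth value of its variable. Each clause has
one true segment and two false ones, so the totals received are exactly the
available loads. Apply Lemma \ref{lm:load}-(i).

\medskip\noindent\emph{Width at most $C+\tau$ gives an exact assignment.} Every
nonzero load is at least $6T$. Consider two adjacent inner vertices. The edge
between them weighs at least $3T>\tau$. So by Lemma \ref{lm:load}-(ii) their loads
are not both zero. The three edges that meet them weigh at most $11T+2N$, and
$11T+2N+\tau<12T$. So their loads are not both nonzero either.

Zero and nonzero loads therefore alternate along the inner vertices of each path.
Declare the variable true if the nonzero loads are at the left vertices, and false
otherwise. The table then specifies an \emph{intended} load $b_i^*T+j_i$ for each
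inner domino $i$. It is the weight of the two edges at the vertex with nonzero
load. Write the actual nonzero load as $b_iT+c_i$, with $b_i\in\{6,7,8,9\}$ and
$0\le c_i\le N$.

If $1<i<r$, both neighbors of that vertex are inner and have load $0$. Apply Lemma
\ref{lm:load}-(ii) to the vertex alone, and to the vertex with its two neighbors.
This shows that the actual and intended loads differ by at most $\tau$. As
$\tau+N<T$, we get
\begin{equation}\label{eq:base}
b_i=b_i^*\qquad\text{for }1<i<r
\end{equation}

Next apply Lemma \ref{lm:load}-(ii) to all the vertices of a segment. The two
edges that leave the segment weigh $3T$ each, and the intended total is the weight
inside the segment plus $3T$. So the actual and intended totals differ by at most
$3T+\tau\le4T$. By (\ref{eq:base}), at most two dominoes of the segment have
$b_i\ne b_i^*$, and for these $|b_i-b_i^*|\le3$. Hence
\begin{equation}\label{eq:mean}
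\Big|\sum_{i\text{ in the segment}}(c_i-j_i)\Big|\le10T
\end{equation}

We now compare variances. Let the sums below range over the inner dominoes of all
paths. Each $j\in\{1,\dots,N\}$ is the offset of exactly $6m$ loads and the clause
of exactly $6m$ inner dominoes. Thus $\sum c_i^2\le\sum j_i^2$. There are $3N$
segments, and $j_i\le N$ is constant on each. By (\ref{eq:mean}),
\[
\sum(c_i-j_i)^2=\sum c_i^2-\sum j_i^2-2\sum j_i(c_i-j_i)
\le2\cdot3N\cdot N\cdot10T=60N^2T
\]
So at most $60N^2T$ inner dominoes have $c_i\ne j_i$.

Fix a clause $j$. Together with (\ref{eq:base}), this shows that at most
$60N^2T+6<2m$ dominoes in its three segments fail to carry their intended load. If
two of its variables were true, more than $2m$ dominoes would carry $6T+j$ or
$8T+j$. If none were true, more than $4m$ would carry $7T+j$. Both contradict the
supply of loads. So the assignment is exact.

\medskip\noindent\emph{The gap.} If an exact assignment exists, then
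$\OPT\le9T+1$. Otherwise $\OPT>C+\tau=10T-2N$. Finally,
\[
\frac{10T-2N}{9T+1}\ge\frac{10\lambda-2}{9\lambda+1}
\]
and the right-hand side exceeds any given $\alpha<10/9$ when $\lambda$ is large. An
algorithm with ratio $\alpha$ would then distinguish the two cases.\done

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Fernandez de la Vega, W., and G.~S. Lueker (1981). Bin packing can be solved
within $1+\eps$ in linear time. \emph{Combinatorica} 1, 349--355.
\item Garey, M.~R., and D.~S. Johnson (1979). \emph{Computers and Intractability}.
Freeman.
\item Jansen, K. (2010). An EPTAS for scheduling jobs on uniform processors: using
an MILP relaxation with a constant number of integral variables. \emph{SIAM
Journal on Discrete Mathematics} 24, 457--485.
\item Kannan, R. (1987). Minkowski's convex body theorem and integer programming.
\emph{Mathematics of Operations Research} 12, 415--440.
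\item Kellerer, H., V. Kotov, F. Rendl, and G.~J. Woeginger (1998). The stock size
problem. \emph{Operations Research} 46, S1--S12.
\item Kwapie\'n, S. (1984). Linear functionals invariant under measure preserving
transformations. \emph{Mathematische Nachrichten} 119, 175--179.
\item Lenstra, H.~W. (1983). Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research} 8, 538--548.
\item Lenstra, J.~K., D.~B. Shmoys, and \'E. Tardos (1990). Approximation
algorithms for scheduling unrelated parallel machines. \emph{Mathematical
Programming} 46, 259--271.
\item Lov\'asz, L. (1979). \emph{Combinatorial Problems and Exercises}.
North-Holland.
\item Maccheroni, F., M. Marinacci, R. Wang, and Q. Wu (2023). Risk aversion and
insurance propensity. arXiv preprint, October 2023.
\item Newman, A., H. R\"oglin, and J. Seif (2018). The alternating stock size
problem and the gasoline puzzle. \emph{ACM Transactions on Algorithms} 14(2).
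\item Parikh, R.~J. (1966). On context-free languages. \emph{Journal of the ACM}
13, 570--581.
\item Rothschild, M., and J.~E. Stiglitz (1970). Increasing risk: I. A definition.
\emph{Journal of Economic Theory} 2, 225--243.
\item Schaefer, T.~J. (1978). The complexity of satisfiability problems.
\emph{Proceedings of the Tenth ACM Symposium on Theory of Computing}, 216--226.
\item Steinitz, E. (1913). Bedingt konvergente Reihen und konvexe Systeme.
\emph{Journal f\"ur die reine und angewandte Mathematik} 143, 128--175.
\end{list}

\end{document}
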